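\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\qfor}{\mathcal{Q}^{-\infty}}
\newcommand{\Rfor}{R^{-\infty}}
\newcommand{\clif}{\mathbf{c}}
\newcommand{\mb}{\mathbf{m}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\title[Formal geometric quantization: a short proof]
{Formal geometric quantization: a short proof of the theorem of Ma--Zhang and Paradan}
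\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A prequantized Hamiltonian manifold with proper moment map has two natural quantizations,
and they are equal by a theorem of Ma--Zhang and Paradan. We give a short proof of this theorem,
with no assumption on the critical set of the square of the moment map.
\end{abstract}

\maketitle

{\small\tableofcontents}

In \cite{FGQ2}, Paradan compares two quantizations of a Hamiltonian manifold with \emph{proper}
moment map $\Phi$. The first, $\qfor$, is assembled from the reduced spaces. The second,
$\Qcal^\Phi$, is an index localized on the critical set of $\|\Phi\|^2$.

We show here that their equality follows from a vanishing theorem for the multiplicity of the
\emph{trivial} representation, by rescaling the symplectic form of a coadjoint orbit. We prove
this vanishing theorem by an integration by parts.

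\section{Introduction and statement of results}

Throughout, $K$ is a compact connected Lie group, and its Lie algebra $\kgot$ is identified with
$\kgot^*$ by an invariant scalar product. We write $\widehat K$ for the set of dominant weights,
$V_\mu$ for the irreducible representation of highest weight $\mu$, and $\Rfor(K)$ for the group
of all formal sums $\sum_\mu m_\mu V_\mu$ with integer coefficients. The coefficient $m_0$ of
$\chi\in\Rfor(K)$ is denoted $[\chi]^K$.

We keep the conventions of \cite{FGQ2}. On a Hamiltonian $K$-manifold $(M,\Omega,\Phi)$, the
vector fields $X_M(m)=\frac{d}{dt}e^{-tX}m|_{t=0}$ and the equivariant map $\Phi:M\to\kgot$ satisfy
\begin{equation}\label{eq:moment}
\iota(X_M)\Omega=-d\langle\Phi,X\rangle,\qquad X\in\kgot.
\end{equation}
A prequantization is an equivariant Hermitian line bundle $L$ with an invariant Hermitian
connection of curvature $-i\Omega$ such that $\Lcal(X)-\nabla_{X_M}=i\langle\Phi,X\rangle$.

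Suppose that $M$ is prequantized and that $\Phi$ is proper. Each reduced space
$M_\mu=\Phi^{-1}(K\cdot\mu)/K$, $\mu\in\widehat K$, is compact and has a quantization
$\Qcal(M_\mu)\in\mathbb Z$ (see Section \ref{sec:quotient}). Following \cite{Weitsman,FGQ1}, one sets
$$
\qfor_K(M)=\sum_{\mu\in\widehat K}\Qcal(M_\mu)\,V_\mu .
$$
On the other hand, for a regular value $R$ of $\|\Phi\|^2$, the open set
$M_{<R}=\{\|\Phi\|^2<R\}$ carries a transversally elliptic deformation of the Dolbeault--Dirac
symbol, with index $\Qcal^\Phi_K(M_{<R},L)\in\Rfor(K)$ (see Section \ref{sec:symbols}). One sets
$$
\Qcal^\Phi_K(M)=\lim_{R\to\infty}\Qcal^\Phi_K(M_{<R},L),
$$
the limit being taken one multiplicity at a time. Its existence is part of the theorem.

\begin{theo}[Ma--Zhang \cite{MZ}, Paradan \cite{FGQ2}]\label{theo:main}
Let $M$ be any prequantized Hamiltonian $K$-manifold with proper moment map. For every
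$\mu\in\widehat K$ and every regular value $R>\|\mu\|^2$ of $\|\Phi\|^2$, the multiplicity of
$V_\mu$ in $\Qcal^\Phi_K(M_{<R},L)$ is $\Qcal(M_\mu)$. In particular
$$
\Qcal^\Phi_K(M)=\qfor_K(M).
$$
\end{theo}

For compact $M$ this is the Guillemin--Sternberg conjecture \cite{GS}, established in
\cite{Mein,MS} and again in \cite{TZ,RR}. Vergne \cite{Vergne} conjectured the equality when the
critical set of $\|\Phi\|^2$ is compact. The proof of Ma and Zhang goes through
Atiyah--Patodi--Singer boundary problems. That of Paradan uses symplectic cuts by wonderful
compactifications, together with the localization formulas of \cite{RR}.

The shortest earlier proof that we know is due to Hochs and Song \cite{HS}. It is written for a
compact critical set; the general case is indicated in a closing remark, and a
$\mathrm{Spin}^c$ version is proved in \cite{HS2}. They work on $M\times\Ocal$, where $\Ocal$ is
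the coadjoint orbit of $-\mu$, with the path of maps
$$
\phi_t(m,\xi)=\Phi(m)+t\xi,\qquad 0\le t\le 1,
$$
which Paradan had used in \cite{ENS} under a compactness hypothesis. The difficulty is that the
zeros of the associated vector fields move with $t$, and may cross the boundary of the open set on
which the index is computed. Hochs and Song prevent this by modifying the connection and the moment
map, and by an analysis of the stabilizers. They then discard the unwanted zeros by quoting a
vanishing theorem from \cite{RR}.

We do not try to control these zeros. For $t>0$, the map $\phi_t$ is the moment map of the
symplectic form $\Omega\oplus t\,\Omega_\Ocal$, and $\langle\phi_t,\phi_1\rangle>0$ outside a
fixed compact set. These two facts imply that, for each $t$, all large open sets give the same
invariant index. We may therefore change the open set as $t$ varies, and the invariant index is
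locally constant in $t$. The text is arranged as follows.

\begin{enumerate}
\item[$\bullet$] Section \ref{sec:symbols} states the index theory that we quote: three formal
properties of Atiyah's index, and Braverman's index theorem, which is also used in \cite{MZ,HS}.
None of these results involves symplectic geometry.
\item[$\bullet$] Section \ref{sec:vanishing} proves the vanishing theorem.
\item[$\bullet$] Section \ref{sec:quotient} recalls the definition of $\Qcal(M_\mu)$.
\item[$\bullet$] Section \ref{sec:proof} proves Theorem \ref{theo:main}.
\item[$\bullet$] Section \ref{sec:other} obtains as corollaries the support and multiplicativity
theorems on which the earlier proofs rest.
\end{enumerate}

We use neither the compact case of the theorem, nor any localization formula, nor any result of
\cite{FGQ1,FGQ2,MZ,HS,HS2}.

\section{Localized indices on non-compact manifolds}

\subsection{Transversally elliptic symbols}\label{sec:symbols}

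Let $N$ be a $K$-manifold with an invariant almost complex structure $J$, and an invariant metric
$g$ for which $J$ is orthogonal. We use $g$ to identify $\T^*N$ with $\T N$. Let $E$ be an
equivariant Hermitian line bundle. Tangent vectors act on the graded bundle
$S=\wedge_\C\T N\otimes E$ by
$$
\clif(w)=\eps(w)-\eps(w)^*,\qquad \eps(w)=w\wedge\cdot\ .
$$
An equivariant map $\phi:N\to\kgot$ defines the vector field $\kappa_\phi(x)=(\phi(x))_N(x)$,
whose zero set we denote $Z_\phi$. We say that $U\subset N$ is \emph{adapted to $\phi$} if it is
open, invariant and relatively compact, and $\partial U\cap Z_\phi=\emptyset$.

Let $\T_KU$ be the set of vectors orthogonal to the orbits. Since $\kappa_\phi$ is tangent to the
orbits, the symbol $\clif(w-\kappa_\phi):S^{\rm even}\to S^{\rm odd}$ is invertible on $\T_KU$,
except at the zero vectors over $Z_\phi\cap U$. When $U$ is adapted this set is compact, so the
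symbol is transversally elliptic. We denote its index by
$$
\Qcal^\phi_K(U,E)\in\Rfor(K).
$$
The index has the following properties (\cite{Atiyah}; see also \cite[Section 3]{RR}).

\begin{enumerate}
\item[$\bullet$] \emph{Excision.} If $U_1,U_2\subset U$ are adapted, disjoint, and cover
$Z_\phi\cap U$, then $\Qcal^\phi_K(U,E)=\Qcal^\phi_K(U_1,E)+\Qcal^\phi_K(U_2,E)$.
\item[$\bullet$] \emph{Homotopy.} The index is constant along a path of symbols that are
invertible on $\T_KU$ outside a fixed compact set. Hence $\Qcal^\phi_K(U,E)$ does not depend on
$g$, and it is constant along a path of maps $\phi_t$ to all of which $U$ is adapted.
\item[$\bullet$] \emph{Multiplicativity.} The external product $\sigma_1\odot\sigma_2$ of a
transversally elliptic symbol by an equivariant elliptic symbol has, for the diagonal action,
the product of the two indices as its index.
\end{enumerate}

We also need an analytic description of the index. Write $\kappa=\kappa_\phi$. Take on an adapted
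set $U$ a metric as above which is \emph{complete}, and on $S|_U$ an invariant Hermitian Clifford
connection $\nabla$. Let $D=\sum_j\clif(e_j)\nabla_{e_j}$ be the Dirac operator, where $(e_j)$ is
a real orthonormal frame. For $X\in\kgot$, the operator $\mb(X)=\Lcal(X)-\nabla_{X_N}$ is an
endomorphism of $S$. Put $\nu=1+\|\phi\|+|\kappa|+|\nabla\kappa|+|\mb(\phi)|$, where vector fields
are differentiated with the Levi-Civita connection.

\begin{theo}[{Braverman \cite[Theorems 2.9 and 5.5]{Brav}}]\label{theo:brav}
Let $\theta>0$ be a smooth invariant function on $U$ such that
$|d\theta|\,|\kappa|+\theta\nu+1=o(\theta^2|\kappa|^2)$ at infinity in $U$. Then the
$\mathrm L^2$-kernel of $D-i\clif(\theta\kappa)$ has finite $K$-multiplicities, and its even part
minus its odd part equals $\Qcal^\phi_K(U,E)$.
\end{theo}

The vector field of \cite{Brav} is our $-\kappa$, which accounts for the sign.

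\subsection{A vanishing theorem}\label{sec:vanishing}

Suppose now that $\phi$ is the moment map of an invariant symplectic form $\Omega$ on $N$, and
that $J$ is compatible with $\Omega$. For the metric $g=\Omega(\cdot,J\cdot)$ and the function
$f=\frac12\|\phi\|^2$, relation \eqref{eq:moment} gives
\begin{equation}\label{eq:grad}
X_N=J\grad\langle\phi,X\rangle,\qquad \kappa_\phi=J\grad f .
\end{equation}
So $Z_\phi$ is the critical set of $f$. If $\phi$ is proper and $R$ is a regular value of
$\|\phi\|^2$, then $\{\|\phi\|^2<R\}$ is adapted to $\phi$.

We do \emph{not} assume that $E$ prequantizes $\Omega$. We give it an invariant Hermitian
connection $\nabla^E$, and define $\Psi:N\to\kgot$ by
\begin{equation}\label{eq:Psi}
\Lcal(X)-\nabla^E_{X_N}=i\langle\Psi,X\rangle .
\end{equation}

\begin{theo}\label{theo:vanishing}
Let $U$ be adapted to $\phi$. If $\langle\phi,\Psi\rangle>0$ on $Z=Z_\phi\cap U$, then
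$[\Qcal^\phi_K(U,E)]^K=0$.
\end{theo}

This positivity criterion goes back to Tian and Zhang \cite{TZ}, as does formula
\eqref{eq:bochner} below. Paradan and Vergne \cite{PV} obtain the criterion by non-abelian
localization. In the proof below, Steps 2 and 3 replace the local analysis of \cite{TZ} near the
critical points. Inequality \eqref{eq:hardy} is the classical device behind the inequalities of
Hardy and Heisenberg.

\begin{proof}
Choose a smooth proper invariant function $p:U\to[0,\infty)$ vanishing near $Z$, and replace $g$
by $(1+|dp|^2)g$. For the new metric $|dp|\le1$, so it is complete, and \eqref{eq:grad} still
holds near $Z$. Inequalities between endomorphisms of $S$ will refer to their Hermitian parts.

\smallskip
\emph{Step 1: the square of the operator.}
Let $\theta\ge1$ be a smooth invariant function equal to $1$ near $Z$. Put $v=\theta\kappa$ and
$D_\tau=D-i\tau\clif(v)$ for $\tau\ge1$. We have the Lichnerowicz formula
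$D^2=\nabla^*\nabla+\Rcal$, with $\Rcal$ an endomorphism, and the identity
$D\clif(v)+\clif(v)D=\sum_j\clif(e_j)\clif(\nabla_{e_j}v)-2\nabla_v$. On invariant sections
$\nabla_v=-\theta\,\mb(\phi)$, so on these sections
\begin{equation}\label{eq:bochner}
\begin{aligned}
D_\tau^2&=\nabla^*\nabla+\Rcal+\tau B+\tau^2|v|^2,\\
B&=-i\sum_j\clif(e_j)\clif(\nabla_{e_j}v)-2i\theta\,\mb(\phi).
\end{aligned}
\end{equation}
We choose $\theta$ so that
\begin{equation}\label{eq:theta}
\frac{|d\theta|\,|\kappa|+\theta\nu+1+|\Rcal|}{\theta^2|\kappa|^2}\longrightarrow0
\quad\text{at infinity in }U.
\end{equation}
To see that this is possible, put $u=1/\theta$. The quotient is at most $a\,(u+|du|)$, for a
continuous function $a$ on $U\setminus Z$ independent of $u$. Take a locally finite invariant
partition of unity $(\chi_k)_{k\ge0}$ with compact supports and $\chi_0=1$ near $Z$. Then
$u=\chi_0+\sum_{k\ge1}b_k\chi_k$ works, provided that the constants $b_k\in(0,1]$ satisfy
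$b_k\,a\,(\chi_k+|d\chi_k|)\le2^{-k}$.

By \eqref{eq:theta}, Theorem \ref{theo:brav} applies to every $D_\tau$, and
\begin{equation}\label{eq:infinity}
1+|\Rcal|+|B|\le|v|^2\quad\text{outside a compact subset of }U.
\end{equation}

\smallskip
\emph{Step 2: a lower bound for $B$ on $Z$.}
Let $H=\nabla\grad f$ be the Hessian of $f$, and $|H|=(H^2)^{1/2}$. We claim that
\begin{equation}\label{eq:B}
B\ \ge\ 2\langle\phi,\Psi\rangle-\Tr|H|\quad\text{on }Z.
\end{equation}
Fix $x\in Z$. For a real symmetric endomorphism $A$ of $\T_xN$, set
$$
\nb(A)=\sum_j\eps(Ae_j)\eps(e_j)^*.
$$
This is linear in $A$ and independent of the real orthonormal basis $(e_j)$. In an eigenbasis of
$A$, with eigenvalues $a_j$, it reads $\sum_ja_jn_j$, where the $n_j=\eps(e_j)\eps(e_j)^*$ are
orthogonal projections. Since $\eps(Jw)=i\eps(w)$, we also have
$-i\clif(e_j)\clif(Je_j)=2n_j-1$. This gives the first three of the following facts. For the
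fourth, use a basis of the form $(w_1,Jw_1,w_2,Jw_2,\dots)$.
\begin{enumerate}
\item[(a)] If $A\ge0$, then $\nb(A)\ge0$.
\item[(b)] $\nb(A)-\Tr A=-\sum_ja_j(1-n_j)\ge-\Tr|A|$.
\item[(c)] $-i\sum_j\clif(e_j)\clif(JAe_j)=2\nb(A)-\Tr A$.
\item[(d)] If $AJ=JA$, the derivation of $\wedge_\C\T_xN$ extending $JA$ is $\frac i2\nb(A)$.
\end{enumerate}

Let $\beta=\phi(x)$, so that $\beta_N(x)=0$, and let $H_\beta$ be the Hessian of
$\langle\phi,\beta\rangle$ at $x$. The function
$f-\langle\phi,\beta\rangle=\frac12\|\phi-\beta\|^2-\frac12\|\beta\|^2$ is minimal at $x$. Hence
$$
H\ge H_\beta .
$$
Both gradients vanish at $x$, so \eqref{eq:grad} gives $\nabla v=JH$ and
$\nabla\beta_N=JH_\beta$ at $x$. The flow of $\beta_N$ is $e^{-t\beta}$, so $\beta$ acts on
$\T_xN$ by $-JH_\beta$; this action commutes with $J$. At $x$, the endomorphism $\mb(\beta)$ is
the action of $\beta$ on the fibre $S_x$. By \eqref{eq:Psi} and (d), it equals
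$i\langle\Psi,\beta\rangle-\frac i2\nb(H_\beta)$. With (c) we get, at $x$,
\begin{align*}
B&=2\nb(H)-\Tr H+2\langle\phi,\Psi\rangle-\nb(H_\beta)\\
&=2\langle\phi,\Psi\rangle+\nb(H-H_\beta)+\bigl(\nb(H)-\Tr H\bigr).
\end{align*}
Now \eqref{eq:B} follows from (a) and (b).

\smallskip
\emph{Step 3: integration by parts.}
Let $\chi:U\to[0,1]$ be smooth, equal to $1$ near $Z$, and compactly supported in an open set
where $p=0$ and $\theta=1$. For $\delta>0$, consider the smooth vector field
$$
W=\chi\,H(H^2+\delta^2)^{-1/2}\grad f .
$$
It vanishes on $Z$, and $|W|<|v|$ on $U\setminus Z$ by \eqref{eq:grad}. On $Z$ we have
$$
\Div W=\Tr\bigl(H^2(H^2+\delta^2)^{-1/2}\bigr)\ge\Tr|H|-\delta\dim N .
$$
Since $Z$ is compact, \eqref{eq:B} and the hypothesis allow us to fix $\delta$ so that
$B+\Div W>0$ on $Z$.

For a smooth compactly supported section $s$, the divergence theorem gives
\begin{equation}\label{eq:hardy}
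0\le\int_U|\nabla s+\tau\,W\otimes s|^2
=\int_U|\nabla s|^2+\bigl(\tau^2|W|^2-\tau\Div W\bigr)|s|^2 .
\end{equation}
If $s$ is also invariant, \eqref{eq:bochner} and \eqref{eq:hardy} yield
$\|D_\tau s\|^2\ge\operatorname{Re}\int_U\langle F_\tau s,s\rangle$, where
$$
F_\tau=\Rcal+\tau\,(B+\Div W)+\tau^2\,(|v|^2-|W|^2).
$$
For $\tau$ large, $F_\tau\ge1$ on all of $U$. Indeed, on a compact neighbourhood of $Z$ the
coefficient of $\tau$ is positive definite and that of $\tau^2$ is non-negative. Outside a large
compact set, $W=0$ and \eqref{eq:infinity} applies. On the remaining relatively compact region,
the coefficient of $\tau^2$ has a positive lower bound and the other coefficients are bounded.

Fix such a $\tau$, and let $s$ be an invariant $\mathrm L^2$ section with $D_\tau s=0$. It is
smooth by ellipticity. Let $\rho_k=\rho(p/k)$, where $\rho\in C_c^\infty(\mathbb R)$ equals $1$
near $0$. Then
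$$
\|\rho_ks\|\le\|D_\tau(\rho_ks)\|=\|\clif(d\rho_k)s\|\le k^{-1}\sup|\rho'|\,\|s\|.
$$
Letting $k\to\infty$ gives $s=0$, and Theorem \ref{theo:brav} concludes the proof.
\end{proof}

\begin{coro}\label{coro:indep}
Suppose that $\langle\phi,\Psi\rangle>0$ outside a subset $C$ of $N$. Then the integer
$[\Qcal^\phi_K(U,E)]^K$ is the same for all adapted sets $U$ containing $C$.
\end{coro}

\begin{proof}
Let $U,U'$ be two such sets. The sets $U\cap U'$ and $U\setminus\overline{U'}$ are adapted,
disjoint, and cover $Z_\phi\cap U$. The second does not meet $C$. By excision and Theorem
\ref{theo:vanishing}, $U$ and $U\cap U'$ give the same integer. By symmetry, so does $U'$.
\end{proof}

\subsection{Quantization of the reduced spaces}\label{sec:quotient}

Let $(M,\Omega,\Phi,L)$ be as in Theorem \ref{theo:main}, with an invariant compatible almost
complex structure, and fix $\mu\in\widehat K$. The orbit $\Ocal=K\cdot(-\mu)$ has an invariant
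K\"ahler form $\Omega_\Ocal$ whose moment map is the inclusion. It is prequantized by a line
bundle $L_\Ocal$, whose Dolbeault--Dirac operator has index $V_\mu^*$ by the Borel--Weil--Bott
theorem. From now on
$$
N=M\times\Ocal,\qquad E=L\boxtimes L_\Ocal,\qquad \Psi(m,\xi)=\Phi(m)+\xi,
$$
and $J$ is the product almost complex structure. The map $\Psi$ satisfies \eqref{eq:Psi}, it is a
proper moment map for $\Omega\oplus\Omega_\Ocal$, and $\Psi^{-1}(0)/K=M_\mu$.

\begin{defi}\label{def:reduced}
We set $\Qcal(M_\mu)=[\Qcal^\Psi_K(U,E)]^K$, where $U$ is any set adapted to $\Psi$ that contains
$\Psi^{-1}(0)$.
\end{defi}

Corollary \ref{coro:indep}, with $\phi=\Psi$, shows that the choice of $U$ does not matter. Taking
$U=\{\|\Psi\|^2<R\}$ shows that $\Qcal(M_\mu)=[\Qcal^\Psi_K(N)]^K$, which is the definition
adopted in \cite[Sections 2.3 and 2.4]{FGQ2}.

This integer is known to agree with the one that Meinrenken and Sjamaar \cite{MS} define by shift
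desingularization (see \cite[Section 7.4]{RR} and \cite{PV}); we shall not need this. For
completeness we recall from \cite[Section 6.2]{RR} why it is the usual index in the regular case.
The lemma is not used in Section \ref{sec:proof}.

\begin{lem}
If $\mu$ is a regular value of $\Phi$, then $\Qcal(M_\mu)$ is the index of the Dolbeault--Dirac
operator of the orbifold $M_\mu$ with coefficients in $L_\mu=(E|_{\Psi^{-1}(0)})/K$.
\end{lem}

\begin{proof}
The action on the compact manifold $P=\Psi^{-1}(0)$ is locally free, and
$\T N|_P=\Hcal\oplus\kgot_\C$. Here $X+iY\in\kgot_\C$ stands for $X_N+JY_N$, and
$\Hcal\subset\T P$ is the pull-back of $\T M_\mu$, with a compatible almost complex structure.
The map $(x,\eta)\mapsto\exp_x(-J\eta_N(x))$ identifies the product of $P$ by a small ball of
$\kgot$ with a neighbourhood $U$ of $P$, on whose closure the action is locally free. By
\eqref{eq:grad}, $\langle\Psi,\eta\rangle=|\eta_N(x)|^2+O(\|\eta\|^3)$. So along the segment from
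$\Psi$ to $\eta$, the associated vector fields vanish in $\overline U$ only on $P$, and we may
replace $\Psi$ by $\eta$.

Contracting the ball, we deform $J$, $g$ and $E$ to their pull-backs from $P$. We then deform the
metric of $\kgot_\C$ to the constant one. At a vector $(w,\dot\eta)\in\Hcal\oplus\kgot$ of
$\T_KU$, the symbol is now $\clif(w)\odot\clif(-\eta-i\dot\eta)$. The second factor is the Bott
symbol of $\kgot$, of index $1$. The first is the symbol of the horizontal Dolbeault--Dirac
operator of $P$, whose restriction to invariant sections is the operator of the orbifold.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We keep the notation of Section \ref{sec:quotient}. For $t\in[0,1]$, define on $N$
$$
\Omega_t=\Omega\oplus t\,\Omega_\Ocal,\qquad \phi_t(m,\xi)=\Phi(m)+t\xi .
$$
The data $J$, $E$ and $\Psi=\phi_1$ stay fixed. For $t>0$, the form $\Omega_t$ is symplectic, $J$
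is compatible with it, and $\phi_t$ is a proper moment map for it. So Section
\ref{sec:vanishing} applies to $(N,\Omega_t,\phi_t)$. Outside the compact set
$$
C=\{\|\Phi\|\le\|\mu\|\}\times\Ocal,
$$
the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:positive}
\begin{aligned}
\langle\phi_t,\Psi\rangle&=\|\Phi\|^2+(1+t)\langle\Phi,\xi\rangle+t\|\xi\|^2\\
&\ge(\|\Phi\|-\|\xi\|)(\|\Phi\|-t\|\xi\|)>0 .
\end{aligned}
\end{equation}

The proof has two parts. The first goes from $t=1$ to any $t>0$.

\begin{prop}\label{prop:one}
If $t\in(0,1]$ and $U\supset C$ is adapted to $\phi_t$, then
$$
[\Qcal^{\phi_t}_K(U,E)]^K=\Qcal(M_\mu).
$$
\end{prop}

The second computes the index near $t=0$.

\begin{prop}\label{prop:two}
Let $\Vcal\subset M$ be adapted to $\Phi$. For all small $t\ge0$, the set $\Vcal\times\Ocal$ is
adapted to $\phi_t$, and
$$
\Qcal^{\phi_t}_K(\Vcal\times\Ocal,E)=\Qcal^\Phi_K(\Vcal,L)\otimes V_\mu^* .
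$$
\end{prop}

If $R>\|\mu\|^2$ is a regular value of $\|\Phi\|^2$, then $M_{<R}$ is adapted to $\Phi$ and
$M_{<R}\times\Ocal$ contains $C$. For a small $t>0$, the two propositions give
$$
\bigl[\Qcal^\Phi_K(M_{<R},L)\otimes V_\mu^*\bigr]^K
=\bigl[\Qcal^{\phi_t}_K(M_{<R}\times\Ocal,E)\bigr]^K=\Qcal(M_\mu),
$$
which is Theorem \ref{theo:main}.

\subsection{Proof of Proposition \ref{prop:one}}

For each $t\in(0,1]$ there is a set $U\supset C$ adapted to $\phi_t$: by Sard's theorem, we can
take $\{\|\phi_t\|^2<R'\}$ with $R'$ a large regular value. By \eqref{eq:positive} and Corollary
\ref{coro:indep}, the integer
$$
I(t)=[\Qcal^{\phi_t}_K(U,E)]^K
$$
does not depend on the choice of the adapted set $U\supset C$. Since $\partial U$ is compact, the
same $U$ is adapted to $\phi_{t'}$ for all $t'$ near $t$, and then $I(t')=I(t)$ by homotopy. Thus
$I$ is locally constant on $(0,1]$, hence constant. Finally $I(1)=\Qcal(M_\mu)$, because $C$
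contains $\Psi^{-1}(0)$. \qed

\subsection{Proof of Proposition \ref{prop:two}}

We have $\kappa_{\phi_0}=(\kappa_\Phi,\lambda)$, where $\lambda(m,\xi)=(\Phi(m))_\Ocal(\xi)$. This
vector field has no zero on the compact set $\partial\Vcal\times\Ocal$. Hence $\Vcal\times\Ocal$
is adapted to $\phi_t$ for small $t$, and by homotopy we may take $t=0$.

With the product metric, consider the symbols $\clif\bigl(w-(\kappa_\Phi,r\lambda)\bigr)$ for
$r\in[0,1]$. Suppose that one of them is not invertible at $w\in\T_K(\Vcal\times\Ocal)$. Then
$w=(\kappa_\Phi,r\lambda)$, and $w$ is orthogonal to $(\kappa_\Phi,\lambda)$, so
$|\kappa_\Phi|^2+r|\lambda|^2=0$. Thus $w$ is a zero vector over the compact set
$(Z_\Phi\cap\Vcal)\times\Ocal$, and by homotopy we may take $r=0$. The symbol is then the external
product of the symbol defining $\Qcal^\Phi_K(\Vcal,L)$ by the Dolbeault--Dirac symbol of
$(\Ocal,L_\Ocal)$. The latter is elliptic with index $V_\mu^*$, and multiplicativity gives the
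result. \qed

\section{Further properties of $\Qcal^\Phi$}\label{sec:other}

The same arguments give Paradan's support theorem \cite[Theorem 2.9]{FGQ2}.

\begin{coro}
Let $\Vcal\subset M$ be adapted to $\Phi$. If $\|\Phi\|>\|\mu\|$ on $Z_\Phi\cap\Vcal$, then
$V_\mu$ does not occur in $\Qcal^\Phi_K(\Vcal,L)$.
\end{coro}

\begin{proof}
By excision we may assume that $\|\Phi\|>\|\mu\|$ on $\Vcal$. For small $t>0$, combine Proposition
\ref{prop:two} with \eqref{eq:positive} and Theorem \ref{theo:vanishing}.
\end{proof}

They also give the multiplicativity theorem of Ma and Zhang \cite{MZ}.

\begin{coro}
For every compact prequantized Hamiltonian $K$-manifold $(Y,\Omega_Y,\Phi_Y)$, with
Dolbeault--Dirac index $\Qcal_K(Y)$, we have
$$
\Qcal^{\Phi+\Phi_Y}_K(M\times Y)=\Qcal^\Phi_K(M)\otimes\Qcal_K(Y).
$$
\end{coro}

\begin{proof}
Repeat Section \ref{sec:proof} with $Y$, $\Phi_Y$, $\max\|\Phi_Y\|$ and $\Qcal_K(Y)$ in place of
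$\Ocal$, $\xi$, $\|\mu\|$ and $V_\mu^*$. This shows that the two sides have the same invariant
part. Applying this to the pairs $(M\times Y,\Ocal)$ and $(M,Y\times\Ocal)$ shows that $V_\mu$ has
the same multiplicity on both sides.
\end{proof}

\end{document}
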